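\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathcal{F}}
\def\GG{\mathfrak{G}}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}

\title[Grothendieck polynomials of arbitrary permutations]{Grothendieck polynomials of arbitrary permutations\\ and the boson-fermion correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwao expressed the stable Grothendieck polynomial of a partition as a vacuum expectation value of free fermions. We extend this formula to every permutation. The extension uses several coupled species of fermions, one for each pass of a stack-sorting procedure. It holds for double and back stable Grothendieck polynomials, and for a refined canonical deformation of them. One species suffices exactly for the vexillary permutations, and these are the only permutations whose stable Grothendieck polynomial is a KP tau function. As applications, we obtain a Jacobi--Trudi type formula and a duality theorem for all permutations.

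\smallskip
\noindent\textbf{Keywords.} Grothendieck polynomials, boson-fermion correspondence, free fermions, vexillary permutations
\end{abstract}
\maketitle

\section{Introduction}

The Grothendieck polynomial $\GG_w$ of a permutation $w$ was introduced by Lascoux and Sch\"utzenberger \cite{LS} to represent a Schubert class in the $K$-theory of the flag variety. Fomin and Kirillov \cite{FK} added a parameter $\beta$ and studied the symmetric function $G_w(x)=\lim_{N\to\infty}\GG_{1^N\times w}(x)$. If $w$ is a Grassmannian permutation of shape $\lambda$, this function is denoted by $G_\lambda(x)$. For it, Iwao \cite{Iwao} proved
\begin{equation}\label{eq:iwao}
G_\lambda(x)=\bra{0}e^{H(x)}\psi_{\lambda_1-1}e^{\Theta}\psi_{\lambda_2-2}e^{\Theta}\cdots\psi_{\lambda_\ell-\ell}e^{\Theta}\ket{-\ell}.
\end{equation}
The notation is recalled in Section \ref{sec:fermions}.

Formula \eqref{eq:iwao} has since been extended to skew shapes \cite{IwaoSkew}. Iwao, Motegi and Scrimshaw \cite{IMS} extended it further to the refined canonical Grothendieck polynomials of Hwang, Jang, Kim, Song and Song \cite{HJKSS}, and to a special case of their flagged versions. There are also factorial analogues for strict partitions \cite{BIIY}. All of these results concern functions indexed by straight or skew shapes. To our knowledge, no such formula has been given for a general permutation.

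In this paper we remove the restriction on $w$. For every $w\in S_n$ we construct an explicit product $\mathcal Z_w$ of operators on a tensor power $\FF^{\otimes m}$ of the Fock space such that
\[
G_w(x)=\bra{0,\dots,0}e^{H^{(1)}(x)}\mathcal Z_w\ket{-\ell,\dots,-\ell}.
\]
Each factor of $\mathcal Z_w$ is an operator $\psi_ke^\Theta$ as in \eqref{eq:iwao}, or a sum of such operators coupled to the bosons of the next tensor factor. One may take both $\ell$ and $m$ to be the number of nonzero entries in the code of $w$. Our results are the following.
\begin{enumerate}
\item The fermionic formula for all permutations (Theorem \ref{thm:main}). It also covers double and back stable \cite{LLS} Grothendieck polynomials, and it allows two parameters $\alpha_j,\beta_j$ for each value $j$ of $w$. For Grassmannian $w$ it gives \eqref{eq:iwao} and the formula of \cite{IMS} for straight shapes.
\item The exact range of the one-species formula (Theorem \ref{thm:vex}). One can take $m=1$ if and only if $w$ avoids $2143$. For any other $w$, the function $G_w(x)$ is not a KP tau function, so some coupling is necessary.
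\item A Jacobi--Trudi type formula for every $G_w(x)$ (Proposition \ref{prop:JT}).
\item A duality under the involution $\omega$ for all permutations and all parameters (Theorem \ref{thm:omega}).
\end{enumerate}
We do not determine the least possible number of species for a general $w$, and we do not treat the dual Grothendieck polynomials.

Several ingredients come from earlier work. Divided differences that depend on the two values being exchanged, and their braid relation, appear in Cantini's study of the multispecies TASEP \cite{Cantini}. Proposition \ref{prop:pass} is a fermionic form of Wachs's construction of flagged Schur functions \cite{Wachs}, whose $K$-theoretic version is due to Matsumura and Sugimoto \cite{MS}. Our coupled operators resemble the quiver currents of Orr and Shimozono \cite{OS}. Proposition \ref{prop:JT} is close in spirit to the residue formulas of Rim\'anyi \cite{Rimanyi} and Allman \cite{Allman} for quiver classes, among which the $G_w$ occur \cite{Buch}.

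\subsection{Organization of the paper}
Section \ref{sec:fermions} fixes the notation for free fermions and proves three lemmas. In Section \ref{sec:G} we define the deformed Grothendieck polynomials (\S\ref{sec:def}) and sorting sequences (\S\ref{sec:sort}), and prove the main formula (\S\ref{sec:main}). Section \ref{sec:vex} characterizes the one-species case. Sections \ref{sec:JT} and \ref{sec:omega} contain the applications.

\section{Free fermions}\label{sec:fermions}

\subsection{Preliminaries}
General references for this subsection and the next are \cite{MJD} and \cite[\S2]{Iwao}. The Fock space $\FF$ is the $\QQ$-space with basis
\[
v_S=v_{k_1}\wedge v_{k_2}\wedge\cdots,\qquad S=\{k_1>k_2>\cdots\}\subset\ZZ,
\]
where $k_i=r-i$ for all large $i$ and some integer $r$, called the \emph{charge}. The operator $\psi_k$ is left exterior multiplication by $v_k$, and $\psi_k^*$ is the corresponding contraction. They satisfy $\psi_k\psi_l^*+\psi_l^*\psi_k=\delta_{k,l}$, and all other anticommutators vanish. Put $\ket r=v_{r-1}\wedge v_{r-2}\wedge\cdots$, and let $\bra r$ take the coefficient of $\ket r$. The operators $a_k=\sum_l\psi_l\psi^*_{l+k}$ $(k\ne0)$ satisfy
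\begin{equation}\label{eq:heis}
[a_k,a_l]=k\delta_{k+l,0},\qquad [a_k,\psi_l]=\psi_{l-k},\qquad [a_k,\psi_l^*]=-\psi^*_{l+k}.
\end{equation}
Moreover $a_k\ket r=0$ and $\bra r a_{-k}=0$ for $k>0$.

We use parameters $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$. All vectors lie in $(R\otimes\FF)[[\alpha,\beta]]$, where $R$ is the ring of polynomials over $\QQ$ in the other variables and power sums that occur. Modulo any power of the ideal generated by the parameters, each operator below sends a vector to a finite sum. This justifies all rearrangements of sums.

\subsection{The boson-fermion correspondence}
For an alphabet $x$ with power sums $p_k(x)$, and for a parameter $\beta$, put
\[
H(x)=\sum_{k>0}\frac{p_k(x)}{k}a_k,\qquad
\Theta=\Theta(\beta)=-\sum_{k>0}\frac{(-\beta)^k}{k}a_{-k}.
\]
Then $e^{H(x)}\ket r=\ket r$ and $\bra re^{\Theta}=\bra r$. Wick's theorem gives, for all integers $r,k_1,\dots,k_\ell$,
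\begin{equation}\label{eq:wick}
\bra re^{H(x)}\psi_{k_1}\cdots\psi_{k_\ell}\ket{r-\ell}=\det\bigl(h_{k_i-r+j}(x)\bigr)_{1\le i,j\le\ell},
\end{equation}
where $h_k$ is the complete symmetric function. The map $\ket v\mapsto\bra0e^{H(x)}\ket v$ identifies the charge zero part of $\FF$ with the ring of symmetric functions. It sends $v_S$ with $S=\{\lambda_i-i\}_{i\geq1}$ to the Schur function $s_\lambda(x)$.

For a single variable $t$ we write
\[
e^{H(t)}=\sum_{k\ge0}\Gamma_kt^k.
\]
Any given vector of $\FF$ is annihilated by $\Gamma_k$ for large $k$.

\subsection{Operators $\chi_r[g]$ and $\pi_k^{r,p}$}
For $g=\sum_kg_k\zeta^k\in R((\zeta^{-1}))[[\alpha,\beta]]$ and $1\le r\le n$, set
\[
\chi_r[g]=\Bigl(\sum_kg_k\psi_k\Bigr)e^{\Theta(\beta_r)}.
\]
Thus $\chi_r[\zeta^k]$ is a factor of the kind found in \eqref{eq:iwao}.

\begin{lemma}\label{lem:comm}
We have
\[
e^{H(t)}\chi_r[g]=\chi_r\Bigl[\frac{1+\beta_rt}{1-t/\zeta}\,g\Bigr]e^{H(t)}.
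\]
\end{lemma}
\begin{proof}
By \eqref{eq:heis}, $e^{H(t)}\psi_ke^{-H(t)}=\sum_{i\ge0}t^i\psi_{k-i}$ and $[H(t),\Theta(\beta)]=\log(1+\beta t)$.
\end{proof}

\begin{lemma}\label{lem:eval}
If $g$ contains no negative powers of $\zeta$, then for every $i\in\ZZ$,
\[
\bra{1-i}e^{H(t)}\chi_r[\zeta^{-i}g]=g(t)\bra{-i}.
\]
\end{lemma}
\begin{proof}
Since $\bra{-i}e^\Theta=\bra{-i}$, it is enough to prove $\bra{1-i}e^{H(t)}\psi_{k-i}=t^k\bra{-i}$ for $k\ge0$. The basis vectors of charge $-i$ are
\[
\psi_{\nu_1-i-1}\cdots\psi_{\nu_p-i-p}\ket{-i-p},\qquad \nu_1\ge\dots\ge\nu_p\ge1.
\]
Evaluate the left side on such a vector by \eqref{eq:wick}. For $p=0$ the result is $t^k$. For $p\ge1$, the first two rows $(t^{k-1+j})_j$ and $(t^{\nu_1-2+j})_j$ of the determinant are proportional, so the result is $0$.
\end{proof}

Let $s_k$ exchange the variables $t_k$ and $t_{k+1}$, and let $\partial_k=(t_k-t_{k+1})^{-1}(1-s_k)$. Define
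\begin{equation}\label{eq:pi}
\pi_k^{r,p}F=\partial_k\bigl((1-\alpha_pt_k)(1+\beta_rt_{k+1})F\bigr).
\end{equation}
On an operator that depends on the $t_i$, we let $\pi_k^{r,p}$ act through the matrix coefficients.

\begin{lemma}\label{lem:exchange}
If $g$ does not depend on $t_k$ or $t_{k+1}$, then
\[
\pi_k^{r,p}\bigl(e^{H(t_k)}\chi_r[g]e^{H(t_{k+1})}\bigr)
=e^{H(t_k)}e^{H(t_{k+1})}\chi_r\bigl[\zeta^{-1}(1-\alpha_p\zeta)g\bigr].
\]
\end{lemma}
\begin{proof}
The operator $E=e^{H(t_k)}e^{H(t_{k+1})}$ and the scalar $C=(1+\beta_rt_k)(1+\beta_rt_{k+1})$ are symmetric in $t_k,t_{k+1}$. By Lemma \ref{lem:comm}, the two sides are
\[
C\,\chi_r\Bigl[\zeta g\,\partial_k\frac{1-\alpha_pt_k}{\zeta-t_k}\Bigr]E
\qquad\text{and}\qquad
C\,\chi_r\Bigl[\frac{\zeta g\,(1-\alpha_p\zeta)}{(\zeta-t_k)(\zeta-t_{k+1})}\Bigr]E.
\]
They agree because $\frac{1-\alpha_pt_k}{\zeta-t_k}=\alpha_p+\frac{1-\alpha_p\zeta}{\zeta-t_k}$.
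\end{proof}

\section{Grothendieck polynomial $\GG_w$}\label{sec:G}

\subsection{Definition of $\GG_w(t;b)$}\label{sec:def}
We write permutations as words $w(1)\cdots w(n)$, so that $ws_k$ is obtained by exchanging the entries in positions $k$ and $k+1$. Let $w_0=n\cdots21$, and let $t=(t_1,\dots,t_n)$ and $b=(b_1,\dots,b_n)$.

\begin{defi}\label{def:G}
Define $\GG_w=\GG_w(t;b)\in\QQ[t,b][[\alpha,\beta]]$ for $w\in S_n$ by
\begin{align}
\GG_{w_0}&=\prod_{i+j\le n}\frac{t_i-b_j}{(1-\alpha_jt_i)(1+\beta_{n+1-i}b_j)},\label{eq:top}\\
\GG_{ws_k}&=\pi_k^{w(k),w(k+1)}\GG_w\qquad\text{if }w(k)>w(k+1).\label{eq:rec}
\end{align}
\end{defi}

We call $\alpha_j=0$, $\beta_j=\beta$ (for all $j$) the \emph{ordinary case}. There \eqref{eq:pi} is the isobaric divided difference, and $\GG_w$ is the usual double $\beta$-Grothendieck polynomial in $t$ and the variables $-b_j/(1+\beta b_j)$. If $\alpha_j=\alpha$, $\beta_j=\beta$ and $b=0$, then $\GG_w$ is the $(\alpha+\beta)$-Grothendieck polynomial in the variables $t_i/(1-\alpha t_i)$. This is Yeliussizov's deformation \cite[\S11]{Yel}.

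\begin{lemma}[cf.\ \cite{Cantini}]\label{lem:braid}
Definition \ref{def:G} does not depend on the chain of exchanges leading from $w_0$ to $w$.
\end{lemma}
\begin{proof}
Such chains are the reduced words of $w_0^{-1}w$, so any two are related by commutation and braid moves. Commutation moves clearly have no effect. For a braid move we may assume that positions $1,2,3$ hold entries $r>q>p$. We must prove
\begin{equation}\label{eq:braid}
\pi_1^{q,p}\pi_2^{r,p}\pi_1^{r,q}=\pi_2^{r,q}\pi_1^{r,p}\pi_2^{q,p}.
\end{equation}
Put $M=(1-\alpha_pt_1)(1-\alpha_pt_2)(1+\beta_rt_2)(1+\beta_rt_3)$. Moving factors symmetric in $t_k,t_{k+1}$ through $\partial_k$, we write the two sides as
\[
\partial_1(1+\beta_qt_2)\partial_2\partial_1(1-\alpha_qt_1)M
\qquad\text{and}\qquad
\partial_2(1-\alpha_qt_2)\partial_1\partial_2(1+\beta_qt_3)M.
\]
The operator identities $t_2\partial_2=\partial_2t_3+1$, $t_2\partial_1=\partial_1t_1-1$ and $\partial_k^2=0$ give
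\[
\partial_1t_2\partial_2\partial_1=\partial_1\partial_2\partial_1t_3,\qquad
\partial_2t_2\partial_1\partial_2=\partial_2\partial_1\partial_2t_1.
\]
Hence both sides of \eqref{eq:braid} equal $\partial_1\partial_2\partial_1(1-\alpha_qt_1)(1+\beta_qt_3)M$.
\end{proof}

The \emph{code} of $w$ is the sequence whose $i$-th entry is $\#\{j>i: w(j)<w(i)\}$. A permutation is \emph{dominant} if its code is weakly decreasing.

\begin{lemma}\label{lem:dom}
If $d$ is dominant with code $\mu$, then $\GG_d=\prod_iD_i(t_i)$, where
\begin{equation}\label{eq:D}
D_i(\zeta)=\prod_{j=1}^{\mu_i}\frac{\zeta-b_j}{(1-\alpha_j\zeta)(1+\beta_{d(i)}b_j)}.
\end{equation}
\end{lemma}
\begin{proof}
We use descending induction on $|\mu|$. The case $d=w_0$ is \eqref{eq:top}. Otherwise, let $i$ be the least index with $\mu_i=\mu_{i+1}$, and put $p=\mu_i+1$. Since $\mu_1>\dots>\mu_i$, we have $d(k)=\mu_k+1$ for $k\le i$. Thus $d(i)=p$, and $r:=d(i+1)>p$. The code of $ds_i$ is obtained by increasing $\mu_i$ by one, so $ds_i$ is dominant. By induction,
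\[
\GG_{ds_i}=\frac{t_i-b_p}{(1-\alpha_pt_i)(1+\beta_rb_p)}\prod_kD_k(t_k).
\]
The last product is symmetric in $t_i,t_{i+1}$. Now apply $\pi_i^{r,p}$ and use
\[
\partial_i\bigl((t_i-b_p)(1+\beta_rt_{i+1})\bigr)=1+\beta_rb_p.\qedhere
\]
\end{proof}

Applying Lemma \ref{lem:dom} to the image of $w_0$ in $S_{n+1}$, we see that $\GG_w$ is unchanged under the inclusion $S_n\subset S_{n+1}$.

\subsection{Sorting sequences}\label{sec:sort}
Let $f=(f_1\le\dots\le f_\ell)$ be integers with $i\le f_i\le n$. Starting from $w$, for $i=1,\dots,\ell$ in turn, remove the entry in position $f_i$ and reinsert it in position $i$. Let $v$ be the resulting permutation. The entry moved at step $i$ is $v(i)$. Let $J_i$ be the set of the $f_i-i$ entries that it jumps over. If $v(i)$ is larger than every element of $J_i$ for all $i$, we write $w\xrightarrow{f}v$ and call this a \emph{pass}. The name reflects that positions $i,\dots,f_i$ behave as a stack, as in Knuth's sorting procedure \cite[\S2.2.1]{Knuth}.

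\begin{defi}
A \emph{sorting sequence} for $w$ of length $m\ge1$ and width $\ell\ge1$ is a sequence of passes
\[
w=w^0\xrightarrow{f^1}w^1\xrightarrow{f^2}\cdots\xrightarrow{f^m}w^m
\]
such that each $f^c$ has $\ell$ entries, $f^c_\ell=\ell$ for $c\ge2$, and $w^m$ is dominant with code $(\mu_1,\dots,\mu_\ell,0,\dots,0)$.
\end{defi}

The identity has the sorting sequence with $m=1$ and $f^1=(1)$. The next proof gives an explicit sequence for every other permutation.

\begin{prop}\label{prop:exist}
Suppose that the code of $w$ has exactly $\ell\ge1$ nonzero entries. Then $w$ has a sorting sequence of width $\ell$ and length $\ell$. If $w$ avoids $321$, it has one of width $\ell$ and length $2$.
\end{prop}
\begin{proof}
Let $f^1_1<\dots<f^1_\ell$ be the positions where the code is nonzero. An entry in any other position is smaller than all entries to its right. So $f^1$ defines a pass, and $w^1(\ell+1)<\dots<w^1(n)$.

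For $c=2,\dots,\ell$, put $r=\ell-c+2$, and let $k$ be the position of the smallest of the first $r$ entries of $w^{c-1}$. Set $f^c_i=i+1$ for $k\le i<r$, and $f^c_i=i$ otherwise. This is a pass, and it carries that smallest entry to position $r$. In the end the first $\ell$ entries decrease and the others increase. The code is then $(w^\ell(1)-1,\dots,w^\ell(\ell)-1,0,\dots,0)$, which is weakly decreasing.

If $w$ avoids $321$, the first $\ell$ entries of $w^1$ increase, and $f^2=(\ell,\dots,\ell)$ reverses them in one pass.
\end{proof}

\subsection{Free-fermionic expression of one pass}
Let $w\xrightarrow{f}v$. To recover $w$ from $v$, we move $v(\ell)$ back to position $f_\ell$ by adjacent exchanges, then $v(\ell-1)$ back to position $f_{\ell-1}$, and so on. Each exchange removes a descent. Let $\Pi$ be the corresponding composite of the operators in \eqref{eq:rec}, so that $\GG_w=\Pi\,\GG_v$. Put
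\begin{equation}\label{eq:g}
g_i(\zeta)=\zeta^{-f_i}\prod_{p\in J_i}(1-\alpha_p\zeta).
\end{equation}
Products of operators are always taken with the index increasing from left to right.

\begin{prop}\label{prop:pass}
Let $u_1,\dots,u_\ell\in R[\zeta][[\alpha,\beta]]$ be independent of $t$. Then
\[
\Pi\Bigl(\prod_{i=1}^\ell u_i(t_i)\Bigr)
=\bra0\prod_{k=1}^n\Bigl(e^{H(t_k)}\prod_{i:\,f_i=k}\chi_{v(i)}[u_ig_i]\Bigr)\ket{-\ell}.
\]
\end{prop}
\begin{proof}
Lemma \ref{lem:eval} and $e^{H(t_k)}\ket{-\ell}=\ket{-\ell}$ give
\[
\prod_{i=1}^\ell u_i(t_i)=\bra0\prod_{i=1}^\ell\bigl(e^{H(t_i)}\chi_{v(i)}[\zeta^{-i}u_i]\bigr)\,e^{H(t_{\ell+1})}\cdots e^{H(t_n)}\ket{-\ell}.
\]
Say that a factor $\chi$ lies in \emph{slot} $k$ if the nearest factor $e^{H}$ on its left is $e^{H(t_k)}$. Initially the $i$-th factor lies in slot $i$. We claim that the exchanges which return $v(i)$ to position $f_i$ carry this factor to slot $f_i$.

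Consider the exchange of $v(i)$, in position $k<f_i$, with $p\in J_i$. At this moment the factors of index $i'<i$ lie in slots $i'<k$, and those of index $i'>i$ lie in slots $f_{i'}\ge f_i>k$. So the $i$-th factor is alone in slot $k$. By Lemma \ref{lem:exchange}, the operator $\pi_k^{v(i),p}$ moves it to the left end of slot $k+1$ and multiplies its argument by $\zeta^{-1}(1-\alpha_p\zeta)$. After all $f_i-i$ exchanges it lies in slot $f_i$ with argument $u_ig_i$.
\end{proof}

\subsection{Free-fermionic expression of $\GG_w$}\label{sec:main}
Fix a sorting sequence for $w\in S_n$. Let $g_i^c$ be \eqref{eq:g} for the $c$-th pass, and let $D_i$ be \eqref{eq:D} for $d=w^m$. We work on $\FF^{\otimes m}$ and call its tensor factors \emph{species}. A superscript $(c)$ indicates action on the $c$-th species, so operators of different species commute. Put $\bra{\mathbf 0}=\bra0^{\otimes m}$ and $\ket{-\boldsymbol\ell}=\ket{-\ell}^{\otimes m}$, and define
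\begin{align*}
Z^0_k&=e^{H^{(1)}(t_k)}&&(1\le k\le n),\\
Z^c_i&=\sum_{k\ge0}\chi^{(c)}_{w^c(i)}[\zeta^kg^c_i]\;\Gamma^{(c+1)}_k&&(1\le c<m,\ 1\le i\le\ell),\\
Z^m_i&=\chi^{(m)}_{w^m(i)}[D_i\,g^m_i]&&(1\le i\le\ell).
\end{align*}
The flags $f^c$ determine the order of these operators. Set $W^m_i=Z^m_i$ and
\[
W^{c}_k=Z^{c}_k\prod_{i:\,f^{c+1}_i=k}W^{c+1}_i\quad(0\le c<m),\qquad
\mathcal Z_w=W^0_1W^0_2\cdots W^0_n.
\]

Let $1^N\times w\in S_{N+n}$ be the word $1,\dots,N,w(1)+N,\dots,w(n)+N$. For this permutation we attach the parameters $\alpha_j,\beta_j$ to the value $N+j$, and zero parameters to the values $1,\dots,N$.

\begin{thm}\label{thm:main}
Let $w\in S_n$, and let $\mathcal Z_w$ be built from any sorting sequence for $w$. For every $N\ge0$, with $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$, we have
\begin{equation}\label{eq:main}
\GG_{1^N\times w}(x,t;\,y,b)=\bra{\mathbf0}e^{H^{(1)}(x)-H^{(1)}(y)}\,\mathcal Z_w\ket{-\boldsymbol\ell}.
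\end{equation}
\end{thm}
\begin{proof}
Let $\Pi_c$ be the operator of the $c$-th pass. For $c\ge2$ it involves only $t_1,\dots,t_\ell$. Therefore
\[
\GG_{w^1}=\Pi_2\cdots\Pi_m\prod_{i=1}^\ell D_i(t_i)
\]
involves no other $t_k$. For $\kappa\in\ZZ_{\ge0}^\ell$, write $[t^\kappa]$ for the coefficient of $t_1^{\kappa_1}\cdots t_\ell^{\kappa_\ell}$, and put
\[
V_1(\kappa)=\bra0e^{H(x)-H(y)}\prod_{k=1}^n\Bigl(e^{H(t_k)}\prod_{i:\,f^1_i=k}\chi_{w^1(i)}[\zeta^{\kappa_i}g^1_i]\Bigr)\ket{-\ell}.
\]
We show that both sides of \eqref{eq:main} are equal to
\begin{equation}\label{eq:common}
\sum_\kappa V_1(\kappa)\cdot[t^\kappa]\,\GG_{w^1}.
\end{equation}

\emph{The right side.} The factors of $\mathcal Z_w$ that act on species $c$ are the $Z^{c-1}_k$ and the $Z^c_i$. Since the flags are weakly increasing, these occur in the order $\prod_k\bigl(Z^{c-1}_k\prod_{f^c_i=k}Z^c_i\bigr)$. Expand each $Z^c_i$ with $c<m$ using a summation index $\kappa^c_i$, and expand each $D_i$ in powers $\zeta^{\kappa^m_i}$. Every term factors over the species, so the right side of \eqref{eq:main} is
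\begin{equation}\label{eq:expand}
\sum_{\kappa^1,\dots,\kappa^m}V_1(\kappa^1)\prod_{c=2}^mV_c(\kappa^{c-1},\kappa^c)\cdot[t^{\kappa^m}]\prod_iD_i(t_i),
\end{equation}
where
\[
V_c(\kappa',\kappa)=\bra0\prod_{k=1}^\ell\Bigl(\Gamma_{\kappa'_k}\prod_{i:\,f^c_i=k}\chi_{w^c(i)}[\zeta^{\kappa_i}g^c_i]\Bigr)\ket{-\ell}.
\]
Proposition \ref{prop:pass} says that $V_c(\kappa',\kappa)=[t^{\kappa'}]\,\Pi_ct^\kappa$. Summing over $\kappa^m,\dots,\kappa^2$ turns \eqref{eq:expand} into \eqref{eq:common}.

\emph{The left side.} The flags $(f^1_i+N)_i,f^2,\dots,f^m$ form a sorting sequence for $1^N\times w$. In its first pass each moved entry also jumps over $1,\dots,N$, and these values then stay in positions $\ell+1,\dots,\ell+N$. The final code is $(\mu_1+N,\dots,\mu_\ell+N,0,\dots,0)$.

For the moment, call the variables of the first alphabet $t_1,\dots,t_{N+n}$. The set $\{w^c(1),\dots,w^c(\ell)\}$ is the same for all $c\ge1$. So by Lemma \ref{lem:dom}, the final permutation has polynomial $Y\prod_iD_i(t_i)$, where
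\[
Y=\prod_{i=1}^\ell Y_i(t_i),\qquad Y_i(\zeta)=\prod_{j=1}^N\frac{\zeta-y_j}{1+\beta_{w^1(i)}y_j}.
\]
As $Y$ is symmetric in $t_1,\dots,t_\ell$, it commutes with $\Pi_2,\dots,\Pi_m$. Hence $\GG_{1^N\times w}=\widetilde\Pi_1(Y\GG_{w^1})$, where $\widetilde\Pi_1$ is the operator of the first pass for $1^N\times w$.

Apply Proposition \ref{prop:pass} with $u_i=\zeta^{\kappa_i}Y_i$, and then rename the variables as $(x,t)$. The values $1,\dots,N$ have zero parameters, so $\widetilde\Pi_1(Yt^\kappa)$ becomes
\[
\bra0e^{H(x)}\prod_{k=1}^n\Bigl(e^{H(t_k)}\prod_{i:\,f^1_i=k}\chi_{w^1(i)}[\zeta^{-N}Y_i\,\zeta^{\kappa_i}g^1_i]\Bigr)\ket{-\ell}.
\]
By Lemma \ref{lem:comm}, $\chi_{w^1(i)}[\zeta^{-N}Y_i\,g]=e^{-H(y)}\chi_{w^1(i)}[g]e^{H(y)}$. The operator $e^{H(y)}$ commutes with each $e^{H(t_k)}$ and fixes $\ket{-\ell}$. So the last display is $V_1(\kappa)$, and the left side of \eqref{eq:main} is \eqref{eq:common}.
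\end{proof}

The operator $\mathcal Z_w$ does not depend on $N$. Thus the limit
\begin{equation}\label{eq:limit}
G_w(x/y\,|\,t;b):=\lim_{N\to\infty}\GG_{1^N\times w}(x_1,\dots,x_N,t;\,y_1,\dots,y_N,b)
\end{equation}
exists and is given by \eqref{eq:main} with infinite alphabets $x,y$. It depends on $x,y$ only through the differences $p_k(x)-p_k(y)$. In the ordinary case it is the back stable double Grothendieck polynomial of \cite{LLS}, up to the conventions for $\beta$ and the variables.

Setting $x=y=0$ in \eqref{eq:limit} gives $\GG_w(t;b)$. Setting $y=t=b=0$ gives a symmetric function $G_w(x;\alpha,\beta)$, which in the ordinary case is the stable Grothendieck polynomial $G_w(x)$.

\begin{example}\label{ex:grass}
Let $w$ be Grassmannian of shape $\lambda$, so that $w(p+1-i)=\lambda_i+p+1-i$ for $1\le i\le p$ and $w(p+1)<\dots<w(n)$. Take $\ell\geq 1$ with $\ell(\lambda)\le\ell\le p$. The single flag $(p,\dots,p)$ is a sorting sequence, with $\mu_i=\lambda_i+p-i$ and $J_i=\{w(1),\dots,w(p-i)\}$. Since $\{1,\dots,\mu_i\}\setminus J_i=\{w(p+1),\dots,w(p+\lambda_i)\}$, Theorem \ref{thm:main} gives
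\[
G_w(x;\alpha,\beta)=\bra0e^{H(x)}\prod_{i=1}^\ell\chi_{w(p+1-i)}\Bigl[\zeta^{\lambda_i-i}\prod_{k=1}^{\lambda_i}\frac1{1-\alpha_{w(p+k)}\zeta}\Bigr]\ket{-\ell}.
\]
In the ordinary case this is \eqref{eq:iwao}. In general, after relabelling the parameters and changing their signs, it is the presentation in \cite{IMS} of the refined canonical Grothendieck polynomial of shape $\lambda$.
\end{example}

\begin{example}
The permutation $2143$ has the sorting sequence
\[
2143\xrightarrow{(1,3)}2413\xrightarrow{(2,2)}4213,\qquad\mu=(3,1).
\]
At $t=0$ we have $\mathcal Z_w=Z^1_1Z^1_2Z^2_1Z^2_2$. In the ordinary case,
\[
G_{2143}(x)=\sum_{k,l\ge0}\bra0e^{H(x)}\psi_{k-1}e^\Theta\psi_{l-3}e^\Theta\ket{-2}\,
\bra0\Gamma_k\Gamma_l\,\psi_1e^\Theta\psi_{-1}e^\Theta\ket{-2}.
\]
The second factor is the coefficient of $t_1^kt_2^l$ in $t_1^2t_2+t_1t_2^2+\beta t_1^2t_2^2$. We recover $G_{2143}=G_{(2)}+G_{(1,1)}+\beta G_{(2,1)}$.
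\end{example}

\section{Vexillary permutations and tau functions}\label{sec:vex}

A permutation is \emph{vexillary} if it avoids the pattern $2143$. We now show that these are exactly the permutations for which one species is enough.

\subsection{Sorting in one pass}
The lattice path in the next proof is a form of the known fact that the essential set of a vexillary permutation is a chain \cite{Fulton}.

\begin{lemma}\label{lem:onepass}
Every vexillary $w\in S_n$ has a sorting sequence of length one.
\end{lemma}
\begin{proof}
For $0\le p,q\le n$, let $L(p,q)$ be the subword of $w(1)\cdots w(p)$ formed by the entries $\le q$. Let $U(p,q)$ be the subword of $w(p+1)\cdots w(n)$ formed by the entries $>q$. Call $(p,q)$ \emph{good} if both words are increasing. The point $(0,n)$ is good.

We claim that if $(p,q)\ne(n,0)$ is good, then $(p+1,q)$ or $(p,q-1)$ is good. This is clear if $q=0$ or $p=n$. In the remaining case, suppose that neither point is good. Then $L(p+1,q)$ is not increasing, so $w(p+1)<w(i)\le q$ for some $i\le p$. Also $U(p,q-1)$ is not increasing, so there are $p<k<j$ with $w(k)>w(j)=q$. It follows that $w(i)<q$ and $k>p+1$. Then $w(i),w(p+1),w(k),w(j)$ is an occurrence of $2143$, a contradiction.

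So there is a path of good points from $(0,n)$ to $(n,0)$. Along it we rearrange $w$ so that at $(p,q)$ the current word is
\[
P\cdot L(p,q)\cdot w(p+1)\cdots w(n),
\]
where $P$ is some ordering of the entries $>q$ among $w(1),\dots,w(p)$. An entry has to be moved in only two situations.
\begin{itemize}
\item The step goes to $(p+1,q)$ and $w(p+1)>q$. We move $w(p+1)$ to the end of $P$. It is the first, and hence the smallest, entry of $U(p,q)$.
\item The step goes to $(p,q-1)$ and $q$ occurs in $L(p,q)$. Then $q$ is the last entry of $L(p,q)$, and we move it to the end of $P$.
\end{itemize}
Let $(p',q')$ be the endpoint of such a step. In both situations the moved entry comes from position $p'$ and jumps only over smaller entries. Afterwards, the smaller entries on its right are exactly $1,\dots,q'$.

When we reach $(n,0)$, all $n$ entries have been moved. The numbers $p'$ increase weakly, so they are the flag of a pass. The numbers $q'$ decrease weakly, and they form the code of the resulting permutation.
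\end{proof}

\subsection{Tau functions}
Let $\Omega=\sum_{k\in\ZZ}\psi_k\otimes\psi_k^*$. For $\ket v$ of charge zero, the function $\bra0e^{H(x)}\ket v$ is a \emph{KP tau function} if $\Omega(\ket v\otimes\ket v)=0$; see \cite{MJD}.

Let $F_w(x)=G_w(x;0,0)$ be the Stanley symmetric function. It is nonzero and homogeneous. We use the following theorem of Stanley and Lascoux--Sch\"utzenberger (see \cite[\S4]{Stanley} and \cite[Ch.~VII]{Macdonald}): $F_w$ is a scalar multiple of a single Schur function if and only if $w$ is vexillary.

\begin{thm}\label{thm:vex}
For $w\in S_n$, the following are equivalent.
\begin{enumerate}
\item $w$ is vexillary.
\item $w$ has a sorting sequence of length one.
\item $G_w(x/0\,|\,t;b)$, with all parameters indeterminate, is a KP tau function.
\item $G_w(x)$ is a KP tau function.
\item $F_w(x)$ is a KP tau function.
\end{enumerate}
\end{thm}
\begin{proof}
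Lemma \ref{lem:onepass} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(4)$\Rightarrow$(5) follow by specialization.

Assume (2). By Theorem \ref{thm:main}, the function in (3) corresponds to the vector $\mathcal Z_w\ket{-\ell}\in(R\otimes\FF)[[\alpha,\beta]]$. Here $\mathcal Z_w$ is a product of operators $e^{H(t_k)}$, $e^{\Theta(\beta_r)}$ and $\phi=\sum_kg_k\psi_k$. We have $\Omega(\ket{-\ell}\otimes\ket{-\ell})=0$. By \eqref{eq:heis}, $\Omega$ commutes with $a_k\otimes1+1\otimes a_k$, and hence with $A\otimes A$ when $A$ is one of the exponentials. Also
\[
\Omega(\phi\otimes\phi)=\sum_k(-\phi\psi_k)\otimes(g_k-\phi\psi_k^*)=(\phi\otimes\phi)\Omega,
\]
because $\phi^2=0$. This proves (3).

Assume (5), and write $F_w=\bra0e^{H(x)}\sum_Sc_Sv_S$. Replacing an element $k$ of $S$ by $l\notin S$ changes the degree of the corresponding Schur function by $l-k$. Since $F_w$ is homogeneous, two sets related in this way cannot both have nonzero coefficients. Suppose that $c_Sc_T\ne0$ with $S\ne T$, and choose $k\in S\setminus T$. The coefficient of $v_{T\cup\{k\}}\otimes v_{S\setminus\{k\}}$ in the bilinear identity gives
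\[
\sum_{l\in(T\cup\{k\})\setminus(S\setminus\{k\})}\pm\,c_{(T\cup\{k\})\setminus\{l\}}\;c_{(S\setminus\{k\})\cup\{l\}}=0.
\]
All terms with $l\ne k$ vanish, and the term $l=k$ is $\pm c_Tc_S\neq0$. This is a contradiction. So $F_w$ is a multiple of one Schur function, and (1) follows.
\end{proof}

\begin{rem}
The proof of (2)$\Rightarrow$(3) applies to any product of linear forms in the $\psi_k$ and exponentials of linear forms in the $a_k$, acting on a vacuum. Hence no expression of this kind, however its factors are chosen, represents $G_w(x)$ for a non-vexillary $w$. In particular, the two species given by Proposition \ref{prop:exist} are optimal for every non-vexillary $321$-avoiding permutation.

For vexillary $w$, Wick's theorem turns \eqref{eq:main} into a determinant. Determinantal formulas for such $w$ in the ordinary case are known \cite{HM,MS}.
\end{rem}

\section{Application 1: Jacobi--Trudi type formula for $G_w(x)$}\label{sec:JT}

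In this section we work in the ordinary case. Fix a sorting sequence for $w$, and put
\[
\gamma_{c,i}=i-f^c_i+\delta_{c,m}\mu_i,\qquad
\Delta(z_1,\dots,z_\ell)=\prod_{i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{i=1}^\ell\Bigl(1+\frac\beta{z_i}\Bigr)^{i-\ell-1}.
\]
Negative powers of $1+\beta/z$ are expanded in powers of $\beta$, and each fraction $1/(1-u)$ below is expanded in powers of $u$.

\begin{prop}\label{prop:JT}
For every permutation $w$, the function $G_w(x)$ is the coefficient of $\prod_{c,i}z_{c,i}^{\gamma_{c,i}}$ in
\[
\prod_{c=1}^m\Delta(z_{c,1},\dots,z_{c,\ell})\cdot
\prod_{i=1}^\ell\prod_{k\ge1}\frac{1+\beta x_k}{1-x_kz_{1,i}}\cdot
\prod_{c=2}^m\prod_{i=1}^\ell\prod_{k=1}^{f^c_i}\frac{1+\beta/z_{c-1,k}}{1-z_{c,i}/z_{c-1,k}}.
\]
\end{prop}
\begin{proof}
Let $\psi(z)=\sum_k\psi_kz^k$. By \eqref{eq:heis},
\[
e^{H(t)}\psi(z)e^\Theta=\frac{1+\beta t}{1-tz}\,\psi(z)e^\Theta e^{H(t)},\qquad
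\psi(z)e^\Theta=(1+\beta/z)^{-1}e^\Theta\psi(z).
\]
By \eqref{eq:wick}, $\bra0\psi(z_1)\cdots\psi(z_\ell)\ket{-\ell}=\det(z_i^{-j})=\prod_iz_i^{-i}\prod_{i<j}(1-z_j/z_i)$. Move all factors $e^H$ to the right, and then all factors $e^\Theta$ to the left. For any flag $f$ this gives
\[
\bra0\prod_k\Bigl(e^{H(t_k)}\prod_{i:\,f_i=k}\psi(z_i)e^\Theta\Bigr)\ket{-\ell}
=\Delta(z_1,\dots,z_\ell)\prod_{i=1}^\ell\Bigl(z_i^{-i}\prod_{k\le f_i}\frac{1+\beta t_k}{1-t_kz_i}\Bigr).
\]
For $c\ge2$, take $f=f^c$ and $z_i=z_{c,i}$. Then the factor $V_c(\kappa^{c-1},\kappa^c)$ in \eqref{eq:expand} is the coefficient of $t^{\kappa^{c-1}}\prod_iz_{c,i}^{\kappa^c_i-f^c_i}$ in this series. The same computation gives $V_1(\kappa^1)$, with $\prod_k(1+\beta x_k)/(1-x_kz_{1,i})$ in place of the innermost product. Summing over $\kappa^{c-1}$ amounts to substituting $t_k=1/z_{c-1,k}$. Finally, $D_i=\zeta^{\mu_i}$ forces $\kappa^m=\mu$.
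\end{proof}

For the sequence in Example \ref{ex:grass} we have $m=1$ and $\gamma_{1,i}=\lambda_i$. Expanding the Vandermonde factor then gives
\[
G_\lambda(x)=\det\Bigl(\sum_{k\ge0}\binom{i-\ell}{k}\beta^kG_{\lambda_i-i+j+k}(x)\Bigr)_{1\le i,j\le\ell},
\]
where $\sum_kG_k(x)z^k=(1+\beta/z)^{-1}\prod_i(1+\beta x_i)/(1-x_iz)$. This is the formula of \cite{HIMN} that was rederived in \cite{Iwao}.

\section{Application 2: Duality for $G_w(x;\alpha,\beta)$}\label{sec:omega}

Let $\omega$ be the involution $p_k\mapsto(-1)^{k-1}p_k$ of the ring of symmetric functions. It conjugates the shape of a refined canonical Grothendieck polynomial and exchanges its two families of parameters \cite{HJKSS,IMS}. We extend this to all permutations; for constant parameters, compare \cite[\S11]{Yel}. For $w\in S_n$, put
\begin{gather*}
w^*=w_0ww_0,\qquad\alpha^*_j=\beta_{n+1-j},\qquad\beta^*_j=\alpha_{n+1-j},\\
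t^*_i=-t_{n+1-i},\qquad b^*_j=-b_{n+1-j}.
\end{gather*}
Let $K_w$ denote $\GG_{w^*}(t^*;b^*)$ formed with the parameters $\alpha^*,\beta^*$.

\begin{lemma}\label{lem:orbit}
For all $w,\sigma\in S_n$, the series $\GG_w$ and $K_w$ agree after the substitution $t_i=b_{\sigma(i)}$.
\end{lemma}
\begin{proof}
Suppose that $w(k)=r>p=w(k+1)$. Then $w^*$ has the entries $n+1-p>n+1-r$ in positions $n-k$ and $n-k+1$. Since $t^*_{n-k}=-t_{k+1}$ and $t^*_{n-k+1}=-t_k$, the recursion \eqref{eq:rec} for $w^*$ becomes $K_{ws_k}=\pi_k^{r,p}K_w$. The values of $\pi_k^{r,p}F$ at the points $t_i=b_{\sigma(i)}$ are determined by the values of $F$ at these points. So it suffices to treat $w=w_0$. We have
\[
K_{w_0}=\prod_{i+j\ge n+2}\frac{b_j-t_i}{(1+\beta_jt_i)(1-\alpha_{n+1-i}b_j)}.
\]
Both this product and \eqref{eq:top} vanish unless $\sigma=w_0$. For $\sigma=w_0$, both are equal to
\[
\prod_{p<r}\frac{b_r-b_p}{(1-\alpha_pb_r)(1+\beta_rb_p)}.\qedhere
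\]
\end{proof}

\begin{thm}\label{thm:omega}
For every permutation $w\in S_n$,
\[
\omega\,G_w(x;\alpha,\beta)=G_{w^*}(x;\alpha^*,\beta^*).
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:orbit} to $1^N\times w\times1^N\in S_{2N+n}$, with zero parameters attached to the first $N$ and the last $N$ values. Specialize the two alphabets to
\[
(x_1,\dots,x_N,0,\dots,0)\qquad\text{and}\qquad(0,\dots,0,x_N,\dots,x_1),
\]
which are rearrangements of each other. Fixed points at the end of a permutation do not affect its polynomial. So, in the variables $x=(x_1,\dots,x_N)$, the lemma says that $G_w(x;\alpha,\beta)$ equals $G_{w^*}(0/{-x}\,|\,0;0)$ with parameters $\alpha^*,\beta^*$.

By Theorem \ref{thm:main}, the latter is obtained from $G_{w^*}(x;\alpha^*,\beta^*)$ by replacing $p_k(x)$ with $-p_k(-x)=(-1)^{k-1}p_k(x)$. As $N$ is arbitrary, $G_w(x;\alpha,\beta)=\omega\,G_{w^*}(x;\alpha^*,\beta^*)$. Applying $\omega$ finishes the proof.
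\end{proof}

\end{document}
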